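\documentclass[11pt, a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{algorithmic}
\usepackage{algorithm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\dft}[1]{\textbf{\textit{#1}}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\E}{\mathbf{E}}

\def\CreditASM{{\bfseries CreditASM}}
\def\CreditRound{{\bfseries CreditRound}}
\def\RandCreditASM{{\bfseries RandCreditASM}}
\def\RandomPick{{\bfseries RandomPick}}

\title{A short proof for fast distributed almost stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\normalsize
Ostrovsky and Rosenbaum \cite{OR15} proved that a matching blocked by at most an $\e$-fraction of the acceptable pairs can be computed in $O(\log^5 n)$ communication rounds deterministically, in $O(\log^2 n)$ rounds with randomness, and in $O(1)$ rounds with randomness when preferences are almost regular. In this paper, we derive all three bounds from one algorithm with a single loop. A man earns credit for each proposal, hands his credit to the man he displaces, and stops proposing once he can pay for all of his remaining options. The total credit is small, which bounds the number of blocking pairs. The credit of those who keep proposing grows geometrically, which bounds the number of rounds.
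\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Historical Background}

In the stable marriage problem of Gale and Shapley \cite{GS62}, $n$ \dft{men} and $n$ \dft{women} rank their acceptable partners. They seek a matching with no \dft{blocking pair}, that is, no man and woman who would both rather be with each other. When each player is a processor who talks only to acceptable partners, this task can require a polynomial number of rounds \cite{FKPS10, KP09}. One therefore asks for a matching with few blocking pairs \cite{EH08}. For lists of bounded length, Flor\'een, Kaski, Polishchuk, and Suomela \cite{FKPS10} obtain one by stopping the Gale-Shapley algorithm after a constant number of rounds.

Ostrovsky and Rosenbaum \cite{OR15} handle lists of arbitrary length. They cut each list into quantiles and run three nested loops around a maximal matching subroutine. The outermost loop passes through $\log n$ degree thresholds. Their analysis sorts the unfinished men by threshold and charges each class to a separate set of finished men. Their constant-round bound for almost regular preferences uses a modified algorithm, which removes players from the instance as it runs.

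Recently, Chang and Chatterjee \cite{CC26} replaced the thresholds by one charging argument. They keep the quantiles and the two inner loops, and they freeze a couple whenever the man's degree far exceeds the woman's. The matching is then almost stable on average over the iterations. The players select a random iteration using shared random bits, which gives $O(\e^{-4} \log(1/\e))$ rounds for arbitrary preferences. A low-diameter decomposition removes the need for shared bits at a cost of $O(\e^{-1} \log n)$ more rounds. Both of these algorithms are randomized.

\subsection{Overview of Results}

We give a new proof of the main theorem of \cite{OR15}, in the following slightly sharper form. Let $\alpha$ be an upper bound on the ratio between the lengths of any two men's nonempty lists. The choice $\alpha = n$ is always valid.

\begin{thm}
\label{thm:main}
Let $0 < \e, \delta < 1$. In the CONGEST model, a $(1-\e)$-stable matching can be found
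\begin{enumerate}
\item deterministically, in $O(\e^{-3} \log(2\alpha) \log^4 n)$ rounds;
\item with probability at least $1 - \delta$, in $O(\e^{-3} \log(2\alpha) \log(2/\delta))$ rounds.
\end{enumerate}
In particular, for fixed $\e$ and arbitrary preferences, $O(\log^5 n)$ rounds suffice deterministically and $O(\log^2 n)$ rounds suffice with high probability. For fixed $\e$ and $\delta$ and almost regular preferences ($\alpha = O(1)$), the randomized algorithm takes $O(1)$ rounds.
\end{thm}

The main obstacle is deciding when to stop. A man with a short list may displace a man with a long list just before a fixed deadline, and so create many blocking pairs. We let each chain of displacements decide for itself. Every proposal earns a small amount of \dft{credit}, and the credit travels along the chain to the man who is currently single. He stops when he holds one unit for each woman who would still take him.

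The analysis consists of two short lemmas and a count of blocking pairs. The first lemma shows that few proposals are made, so that the men who stop have few options left in total. The second shows that the credit of a chain grows geometrically until it stops. There are no quantile subroutines, degree thresholds, frozen couples, random stopping times or network decompositions. Almost regular preferences need no separate argument.

Several ingredients come from earlier work. Proposing to a fixed fraction of one's list and resolving the proposals by a maximal matching is the idea of \cite{OR15}. A single loop with a minimum improvement per step is familiar from auction algorithms, such as that of Assadi, Liu, and Tarjan \cite{ALT21}. Our minimum improvement depends on the degree of the current partner, which is a graded form of the freezing rule of \cite{CC26}. That paper also sums its costs over all iterations and judges a matching subroutine by the edges it misses. Stopping when geometric growth fails is the principle of ball growing \cite{Awe85}. To our knowledge, the transferable credit, and the local stopping rule it provides, are new.

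Section \ref{sec:preliminaries} fixes the definitions. Section \ref{sec:description} presents the algorithm, and Sections \ref{sec:performance} and \ref{sec:randomized} prove the two parts of Theorem \ref{thm:main}. The only result we quote is the deterministic maximal matching algorithm that \cite{OR15} also uses. Appendix \ref{sec:appendix}, which is optional, shows how to do without it.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Stable and almost stable matchings}

The \dft{communication graph} $G$ is a bipartite graph on $n$ men and $n$ women, $n \geq 2$, whose edge set $E \neq \varnothing$ consists of the mutually acceptable pairs. Each player $v$ strictly orders its $\deg v$ neighbors. We write $P^v(u) \in \{1, \ldots, \deg v\}$ for the \dft{rank} of $u$ in this order, with rank $1$ the best. Players of degree $0$ are ignored throughout. If $d$ is the least degree of a man, then every man $m$ satisfies $d \leq \deg m \leq \alpha d$. We may assume $\alpha \leq n$. Logarithms are to base $2$.

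Given a matching $M \subseteq E$, a player $v$ either has a \dft{partner} $p(v)$ or is \dft{single}. An edge $(m,w) \in E$ is a \dft{blocking pair} if each of $m$ and $w$ is single or prefers the other to his or her partner.

\begin{dfn}[\cite{EH08, OR15}]
A matching is \dft{$(1-\e)$-stable} if it has at most $\e \abs{E}$ blocking pairs.
\end{dfn}

All values $\e < 1/n^2$ define the same problem, so we may assume $\e \geq 1/(2n^2)$.

\subsection{Computational model}

We work in the CONGEST model \cite{Peleg00}. In each synchronous round, a player may send $O(\log n)$ bits to each neighbor in $G$. At the start, a player knows its gender, its list, a unique $O(\log n)$-bit identifier, and the parameters $n$, $\e$, $\delta$ and $\alpha$. A polynomial upper bound on $n$ serves equally well, and nobody needs to know $d$. All random bits are private.

\subsection{Maximal matchings}

We identify a subgraph $H$ of $G$ with its set of edges.

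\begin{dfn}
A matching $N \subseteq H$ \dft{covers} an edge of $H$ if it matches at least one endpoint of that edge. It is \dft{maximal} if it covers every edge of $H$.
\end{dfn}

\begin{thm}[Ha\'n\'ckowiak, Karo\'nski, and Panconesi \cite{HKP01}]
\label{thm:hkp}
A maximal matching in a graph with $O(n)$ vertices can be computed deterministically in $O(\log^4 n)$ rounds.
\end{thm}

Fischer \cite{Fis20} improves the bound to $O(\log^3 n)$, and states explicitly that $O(\log n)$-bit messages suffice.

\section{Deterministic algorithm description}
\label{sec:description}

The algorithm \CreditASM\ repeats one subroutine, \CreditRound. Throughout, we set
\[
k = \ceil{8/\e} \qquad\text{and}\qquad g(v) = \ceil{\deg(v)/k}.
\]

\subsection{The state of a processor}

Each player stores its partner, if any, in the current matching $M$. A woman $w$ is \dft{open} to a neighbor $m$ if she is single, or if $m$ improves on her partner by a sufficient margin:
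\begin{equation}
\label{eqn:open}
P^w(p(w)) - P^w(m) \geq \max\{g(w),\, g(p(w))\}.
\end{equation}
Each man $m$ also stores the set $A(m)$ of women who are open to him, and a number $c(m) \geq 0$, his \dft{credit}. He is \dft{active} if he is single and $c(m) < \abs{A(m)}$.

\subsection{The \CreditRound\ subroutine}

\begin{algorithm}[H]
\caption{\CreditRound}
\begin{description}
\item[Step 1:] Each active man $m$ proposes to his $g(m)$ favorite women in $A(m)$, or to all of $A(m)$ if it is smaller. He earns credit $1/k^2$ for each proposal.
\item[Step 2:] The players compute a maximal matching $N$ in the graph $H$ of these proposals.
\item[Step 3:] Each pair $(m,w) \in N$ become partners in $M$. If $w$ had a partner $m'$, then $m'$ becomes single, and all of $m$'s credit is transferred to $m'$.
\item[Step 4:] Each woman tells each neighbor whether she is open to him.
\end{description}
\end{algorithm}

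\begin{lem}[Monotonicity]
\label{lem:monotone}
No set $A(m)$ ever gains an element.
\end{lem}
\begin{proof}
Just before a woman takes a new partner, she is open to him, and hence to everyone she ranks above him. Afterwards, she is open only to men she ranks above him.
\end{proof}

\subsection{The \CreditASM\ algorithm}

\begin{algorithm}[H]
\caption{\CreditASM$(\e, \alpha)$}
\begin{algorithmic}
\STATE $M \leftarrow \varnothing$
\STATE each man $m$ sets $A(m)$ to his set of neighbors and $c(m) \leftarrow \deg(m)/k$
\FOR{$t \leftarrow 1$ to $T = k^3 (1 + \ceil{\log \alpha})$}
\STATE \CreditRound
\ENDFOR
\STATE output $M$
\end{algorithmic}
\end{algorithm}

\section{Performance guarantees}
\label{sec:performance}

So that the analysis also applies to the randomized algorithm, we allow Step 2 to return \emph{any} matching $N \subseteq H$ until Section \ref{sec:runtime}. A proposal is \dft{covered} if the matching $N$ of the same call covers it, and \dft{uncovered} otherwise. Proposals made along the same edge in different calls are counted separately. When $N$ is always maximal, every proposal is covered.

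\begin{thm}[Approximation guarantee]
\label{thm:approx}
If at most $2k \abs{E}$ proposals are uncovered during an execution of \CreditASM, then its output is $(1-\e)$-stable.
\end{thm}

\subsection{Bounding the number of proposals}

\begin{lem}[Few covered proposals]
\label{lem:proposals}
At most $2k \abs{E}$ proposals are covered during an execution.
\end{lem}
\begin{proof}
Let $m_1, \ldots, m_r$ be the successive partners of a woman $w$, with $r \geq 1$. Summing (\ref{eqn:open}) over her changes of partner gives
\[
\sum_{i < r} \max\{g(w), g(m_i)\} \leq P^w(m_1) - P^w(m_r) < \deg w.
\]
Hence $r \leq k$ and $\sum_{i<r} g(m_i) < \deg w$. When the edge $(m_i, w)$ is chosen for $N$, it covers at most $\deg w + g(m_i)$ proposals. These $r$ edges therefore cover at most $(k+1) \deg w + \deg m_r$ proposals in all. Different women have different final partners $m_r$, so the sum over all women is at most $(k+2) \abs{E} \leq 2k \abs{E}$.
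\end{proof}

\subsection{Bounding the time until all men stop}

\begin{lem}[No active men]
\label{lem:stop}
After $T$ calls to \CreditRound, no man is active.
\end{lem}
\begin{proof}
Let $b_t$ be the least credit of an active man after $t$ calls, or $\infty$ if there is none. Then $b_0 \geq d/k$. We show by induction on $t$ that
\begin{equation}
\label{eqn:growth}
b_{t+1} \geq b_t + \max\{d, b_t\} / k^3.
\end{equation}
A man $m$ who proposes in call $t+1$ begins it with $b_t \leq c(m) < \abs{A(m)} \leq \deg m$. Since $\deg m \geq d$ and, by induction, $b_t \geq d/k$, both $g(m)$ and $\abs{A(m)}$ are at least $\max\{d, b_t\}/k$. So after Step 1 his credit is at least the right side of (\ref{eqn:growth}).

By Lemma \ref{lem:monotone}, a single man who is inactive stays inactive. Thus a man who is active after the call either proposed in it and kept his credit, or was displaced in it and received all the credit of a proposer. This proves (\ref{eqn:growth}).

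By (\ref{eqn:growth}), $b_t$ reaches $d$ within $k^3$ calls, and it at least doubles in every further $k^3$ calls. Hence $b_T \geq \alpha d$. An active man has $c(m) < \deg m \leq \alpha d$, so none remains.
\end{proof}

\subsection{Approximation guarantee}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
We divide the blocking pairs $(m,w)$ of the output into three kinds, and use $g(v) - 1 < \deg(v)/k$ to count the first two.
\begin{enumerate}
\item \emph{$w \notin A(m)$.} Then $w$ has a partner and ranks $m$ above him, but (\ref{eqn:open}) fails. For each $w$, there are at most $(\deg w + \deg p(w))/k$ such men. This gives at most $2\abs{E}/k$ pairs.

\item \emph{$w \in A(m)$ and $m$ has a partner.} By Lemma \ref{lem:monotone}, $w$ was open to $m$ in the call in which he won $p(m)$. He prefers $w$ to $p(m)$, so she was one of the at most $g(m) - 1$ other women to whom he then proposed. This gives at most $\abs{E}/k$ pairs.

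\item \emph{$w \in A(m)$ and $m$ is single.} By Lemma \ref{lem:stop}, $\abs{A(m)} \leq c(m)$, so the number of these pairs is at most the total credit. That total starts at $\abs{E}/k$, is unchanged by transfers, and rises by $1/k^2$ with each proposal. By Lemma \ref{lem:proposals} and the hypothesis, there are at most $4k\abs{E}$ proposals. This gives at most $5\abs{E}/k$ pairs.
\end{enumerate}
Altogether there are at most $8\abs{E}/k \leq \e \abs{E}$ blocking pairs.
\end{proof}

\subsection{Run-time guarantee}
\label{sec:runtime}

\begin{thm}
\label{thm:runtime}
\CreditASM\ finds a $(1-\e)$-stable matching in $O(\e^{-3} \log(2\alpha) \log^4 n)$ rounds.
\end{thm}
\begin{proof}
Maximal matchings leave no proposal uncovered, so Theorem \ref{thm:approx} applies. Steps 1, 3 and 4 take $O(1)$ rounds: a man sends $g(m)$ with his proposal, and credit passes from $m$ to $m'$ through $w$. A credit is a multiple of $1/k^2$ of size at most $(T+1)\abs{E}$, so it fits in $O(\log n)$ bits. Step 2 takes $O(\log^4 n)$ rounds by Theorem \ref{thm:hkp}, and there are $T = O(\e^{-3} \log(2\alpha))$ calls.
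\end{proof}

This is the first part of Theorem \ref{thm:main}.

\section{Randomized Algorithms}
\label{sec:randomized}

\subsection{The \RandomPick\ subroutine}

The algorithm \RandCreditASM\ differs from \CreditASM\ only in Step 2, where it starts from $N = \varnothing$ and runs \RandomPick\ $s = \ceil{\log(2/\delta)}$ times. This subroutine and its analysis are the parallel iterative matching of Anderson, Owicki, Saxe, and Thacker \cite{AOST93}. It is a bipartite relative of the algorithm of Israeli and Itai \cite{II86}, and is also used in \cite{CC26}.

\begin{algorithm}[H]
\caption{\RandomPick$(H, N)$}
\begin{algorithmic}[1]
\STATE Each man incident with edges of $H$ not covered by $N$ picks one of them uniformly at random.
\STATE Each woman incident with picked edges adds one of them to $N$.
\STATE The newly matched players notify their neighbors in $H$.
\end{algorithmic}
\end{algorithm}

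\begin{lem}[\RandomPick\ guarantee]
\label{lem:pick}
If $u$ edges of $H$ are uncovered before a run of \RandomPick, then in expectation at most $u/4$ are uncovered after it.
\end{lem}
\begin{proof}
Fix a man with $D > 0$ uncovered edges, and condition on the picks of all other men. Let $x$ be the fraction of his $D$ edges that lead to women whom no other man picked. His remaining edges are certain to become covered. With probability $x$ he picks one of these women, in which case he is matched and all his edges are covered. So in expectation at most $(1-x) x D \leq D/4$ of his edges stay uncovered. Now sum over the men.
\end{proof}

\subsection{General and almost-regular preferences}

\begin{thm}
\label{thm:rand}
\RandCreditASM\ runs in $O(\e^{-3} \log(2\alpha) \log(2/\delta))$ rounds, and its output is $(1-\e)$-stable with probability at least $1 - \delta$.
\end{thm}
\begin{proof}
Each of the $T$ calls takes $O(s)$ rounds. Let $R \leq T\abs{E}$ be the total number of proposals, and let $U$ be the number that are uncovered. By Lemma \ref{lem:pick}, given the history up to Step 2 of a call, that call leaves at most $4^{-s} \abs{H}$ proposals uncovered in expectation. Summing over the calls and applying Lemma \ref{lem:proposals},
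\[
\E(U) \leq 4^{-s} \E(R) \leq 4^{-s} \bigl(2k\abs{E} + \E(U)\bigr).
\]
Thus $\E(U) \leq 2k\abs{E}/(4^s - 1) \leq \delta \cdot 2k\abs{E}$. By Markov's inequality, the hypothesis of Theorem \ref{thm:approx} holds with probability at least $1 - \delta$.
\end{proof}

For general preferences, take $\alpha = n$ and $\delta = n^{-O(1)}$ to get $O(\e^{-3} \log^2 n)$ rounds. For almost regular preferences, $\alpha$ is a constant and the bound does not depend on $n$. This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
The same count recovers the constant-round theorem of \cite{CC26}, in $O(\e^{-3})$ rounds. Drop the credits, let every single man propose, and take $s = 1$. Lemma \ref{lem:proposals} still holds, so $\E(R) \leq 3k\abs{E}$. A single man makes at least $\abs{A(m)}/k$ proposals. Hence, just before a call with proposal graph $H$, the three kinds of blocking pairs number at most $3\abs{E}/k + k\abs{H}$. Using $O(\log k)$ shared bits, stop just before a call chosen uniformly from the first $2^{\ceil{3 \log k}}$. The expected number of blocking pairs is then at most $6\abs{E}/k \leq \e\abs{E}$.
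\end{rem}

\appendix

\section{Doing without maximal matchings}
\label{sec:appendix}

Suppose Step 2 always covers at least half of $H$. Then there are no more uncovered proposals than covered ones, so Theorem \ref{thm:approx} applies by Lemma \ref{lem:proposals}. The next lemma can therefore replace Theorem \ref{thm:hkp}. It gives a deterministic bound of $O(\e^{-3} \log(2\alpha) \log^3 n)$ rounds that rests on no quoted result. Its proof combines the degree halving of \cite{HKP01, Fis20} with the ruling set construction of \cite{AGLP89}.

\begin{lem}[Covering half of the edges]
Given $H \subseteq E$, a matching in $H$ that covers at least half of $H$ can be found deterministically in $O(\log^3 n)$ rounds.
\end{lem}
\begin{proof}
Let $L = \ceil{\log n}$ and $\ell = 4L$. Name each edge by the identifiers of its endpoints, using $B = O(\log n)$ bits.

\emph{Halving.} Let $F \subseteq H$ have maximum degree at most $2D$, where $D$ is an integer. In $O(\log^2 n)$ rounds we find $F' \subseteq F$ with maximum degree at most $D$ and $\abs{F'} \geq (1 - 2/\ell)\abs{F}/2$.

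Each player groups its edges in $F$ into pairs, with at most one left over. Let $\Gamma$ be the graph with node set $F$ in which paired edges are adjacent. A round in $\Gamma$ can be simulated by $O(1)$ rounds along the edges of $F$. The components of $\Gamma$ are paths and cycles. The cycles are even, because their pairs are formed alternately by men and women. Every independent set of $\Gamma$ is a subgraph of $F$ with maximum degree at most $D$.

Mark all nodes in components with more than $\ell$ nodes. Then, for each of the $B$ bit positions in turn, unmark every node whose bit is $1$ and which is within distance $\ell$ of a marked node whose bit is $0$. Any two names differ in some bit, so the surviving marks are more than $\ell$ apart. A component with $q > \ell$ nodes thus keeps at most $1 + q/\ell \leq 2q/\ell$ marks. Each bit position increases a node's distance to the nearest mark by at most $\ell$. Hence deleting the marked nodes leaves paths and even cycles with at most $2\ell B$ nodes each. Two-color each of these by parity of distance from its least name, and put its larger color class in $F'$. All of this takes $O(\ell B)$ rounds.

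\emph{Building the matching.} Give each edge of $H$ as its weight the least power of $2$ that is at least the $H$-degree of both endpoints. For $0 \leq j \leq L$, the set $H_j$ of edges of weight $2^j$ has maximum degree at most $2^j$. Halve it $j$ times, treating the disjoint sets $H_j$ in parallel. In $O(\log^3 n)$ rounds this yields matchings $N_j \subseteq H_j$ of weight
\[
2^j \abs{N_j} \geq (1 - 2/\ell)^L \abs{H_j} \geq \abs{H_j}/2.
\]
Start with $N = \varnothing$, and for $j = L, \ldots, 0$ add every edge of $N_j$ that is disjoint from the edges already in $N$. An added edge of weight $2^j$ excludes at most two edges of each $N_i$ with $i < j$, and these have total weight less than $2 \cdot 2^j$. So $N$ has weight at least $\abs{H}/6$. Each edge of $N$ has an endpoint whose $H$-degree exceeds half the edge's weight. The $H$-degrees of the matched players therefore sum to at least $\abs{H}/12$, and $N$ covers at least $\abs{H}/24$ edges.

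Repeat the construction on the edges still uncovered, and take the union of the matchings. After $24$ repetitions, the uncovered fraction of $H$ is at most $(23/24)^{24} < 1/2$.
\end{proof}

\end{document}
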